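\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathsf{P}}
\renewcommand{\S}{\mathsf{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\dWPHP}{\mathsf{dWPHP}}
\newcommand{\Max}{\mathit{Max}}
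\newcommand{\Key}{\mathit{Key}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\Err}{\mathit{Err}}
\newcommand{\Corr}{\mathit{Corr}}
\newcommand{\q}[1]{\textup{``}#1\textup{''}}

\begin{document}

\title{\bf Polynomial-space reasoning is not conservative over $\S^1_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the two-sorted bounded arithmetic $\U^1_2$ is not conservative over~$\S^1_2$. The separation is unconditional. It persists when all true $\forall\Sigma^b_1$-sentences are added to $\S^1_2$, so it does not come from a consistency statement. The separating sentence has unbounded quantifiers, and a bounded formula with the same property would yield $\P\neq\NP$. We also show that $\S^1_2$ with the dual weak pigeonhole principle is consistent with $\PSPACE\not\subseteq\Ppoly$ unless $\PSPACE=\BPP$, and with $\EXP\not\subseteq\Ppoly$ unless $\EXP=\BPP$.
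\end{abstract}

\section{Introduction}

\noindent\textbf{Bounded arithmetic and mathematical logic.}
Buss \cite{buss} introduced theories
$$\S^1_2\subseteq\U^1_2\subseteq\V^1_2$$
whose provably total functions are those computable in polynomial time, polynomial space and exponential time. The first theory speaks only about numbers. The other two also have variables for sets of numbers, which can store exponentially long computations. A basic question is whether the sets help to prove anything about numbers. Formulas without set variables are called \emph{number-sort}. A two-sorted theory is \emph{conservative} over $\S^1_2$ if all its number-sort theorems are theorems of $\S^1_2$.

Takeuti \cite{takeuti} used a variant of G\"odel's consistency statement to show that $\V^1_2$ is not conservative over $\S^1_2$; see also \cite{kraexp}. The same question for $\U^1_2$ has remained open. Atserias and M\"uller \cite{am} give it as their example of how little is known about independence in bounded arithmetic.

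\bigskip\noindent\textbf{Bounded arithmetic and computational complexity.}
Such separations matter for circuit complexity. In \cite{am}, Takeuti's theorem is turned into the consistency of $\S^1_2$ with $\EXP\not\subseteq\Ppoly$. The lower bound is expressed by sentences $\mu^c_M$, which say that circuits of size $n^c$ describe the computations of a machine $M$. For universal machines $M_1$ and $M_2$ for exponential time and polynomial space, one sets
$$
\q{\EXP\not\subseteq\Ppoly}:=\{\neg\mu^c_{M_1}\mid c\in\N\},\qquad
\q{\PSPACE\not\subseteq\Ppoly}:=\{\neg\mu^c_{M_2}\mid c\in\N\}.
$$
That paper asks whether the second theory is consistent with $\S^1_2$, and leaves open whether the first is consistent with stronger theories.

\bigskip\noindent\textbf{Known results.}
The known separations of $\U^1_2$ from $\S^1_2$ are conditional. They pass through Buss' hierarchy $\S^1_2\subseteq\T^1_2\subseteq\cdots\subseteq\T_2$, which lies inside $\U^1_2$. One has $\S^1_2\ne\T_2$ unless the polynomial hierarchy collapses \cite{kpt}. One has $\S^1_2\neq\T^1_2$ unless $\P^\NP$ equals its subclass $\Theta^\P_2$, in which only logarithmically many queries are allowed \cite{kra93}.

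The consistency of $\S^1_2$ with $\q{\PSPACE\not\subseteq\Ppoly}$ is known if $\PSPACE\not\subseteq\P^\NP_{\mathrm{tt}}$ \cite[Proposition~7.2]{am}, by the method of \cite{cokra}. Unconditional consistency results exist for fixed-polynomial lower bounds \cite{bko,ckko,jt}, and for two-sorted formalizations of lower bounds for $\NEXP$ \cite{abm,thapen}.

\bigskip\noindent\textbf{Main contribution.}
We settle the conservativity question. Let $\True_0$ be the set of true universal $\PV$-sentences and $\True_1$ the set of true $\forall\Sigma^b_1$-sentences.

\begin{theorem}\label{thm:main}
There is a number-sort sentence that is provable in $\U^1_2$ but not in $\S^1_2$. It is not even provable in $\S^1_2+\True_1$.
\end{theorem}

The theory $\S^1_2+\True_1$ contains the consistency statement of every consistent theory with a polynomial-time set of axioms. It also proves the totality of every total $\NP$ search problem. So the separation is of a different kind than Takeuti's.

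The sentence is a conjunction $\Max\wedge\Key$ of two simple principles. The first says that every satisfiable circuit has a largest satisfying input. The second is about \emph{succinct CNFs}, that is, CNFs given by circuits that compute their clauses:
$$
\Key:=\begin{array}{l}
\text{``\em for every list of succinct CNFs there is a bit string that tells, for each}\\
\text{\em \ \ CNF in the list that can be written out, whether it is satisfiable.''}
\end{array}
$$
Without exponentiation, only some succinct CNFs can be written out. The point of $\Key$ is that one string has to serve all of these at once.

\bigskip\noindent\textbf{Methods.}
In $\U^1_2$ the principle $\Key$ is easy: sets can serve as assignments, whether or not the CNF can be written out, and length induction collects the answers.

Unprovability is shown by cases. If $\P^\NP\neq\Theta^\P_2$, then $\Max$ is unprovable by Kraj\'i\v{c}ek's witnessing theorem \cite{kra93}. If $\P^\NP=\Theta^\P_2$, we use the collapse to refute $\Key$ in a model. Under the collapse, a $\P^\NP$-algorithm that decides the satisfiability of succinct CNFs of every polynomial size would simulate all of $\P^\NP$ within one fixed polynomial time bound. Diagonalization then finds a CNF on which the algorithm errs. We build a single list on which \emph{every} $\P^\NP$-algorithm errs, and take the model generated from this list by these algorithms.

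The ingredients have a history. Diagonalizing against bounded-query classes goes back at least to Mocas \cite{mocas}. Byd\v{z}ovsk\'y, Kraj\'i\v{c}ek and Oliveira \cite{bko} play a provable collapse against a diagonal argument to show that fixed-polynomial lower bounds are consistent. Models generated by Skolem functions are standard \cite{kpt,krabuch}, and definable elements in models without exponentiation are used against collection in \cite{akp}. What is new here is the principle $\Key$ and the construction of the list.

\bigskip\noindent\textbf{Additional contributions.}
We also determine, up to derandomization, when the lower bound for $\PSPACE$ is consistent with $\S^1_2+\True_0$. The result tolerates the dual weak pigeonhole principle $\dWPHP$. This is significant because the principle is what is used to formalize probabilistic reasoning \cite{jerabek} and many known circuit lower bounds \cite{mp}.

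\begin{theorem}\label{thm:cons}
Let $\T:=\S^1_2+\dWPHP+\True_0$.
\begin{enumerate}\itemsep=0pt
\item[(a)] $\T\cup\q{\PSPACE\not\subseteq\Ppoly}$ is consistent if $\PSPACE\neq\BPP$, and inconsistent if $\PSPACE=\P$.
\item[(b)] $\T\cup\q{\EXP\not\subseteq\Ppoly}$ is consistent if $\EXP\neq\BPP$.
\item[(c)] $\T^1_2+\True_0$ is consistent with $\q{\PSPACE\not\subseteq\Ppoly}$ if $\PSPACE\not\subseteq\BPP^\PLS$, and with $\q{\EXP\not\subseteq\Ppoly}$ if $\EXP\not\subseteq\BPP^\PLS$.
\end{enumerate}
\end{theorem}

The hypothesis in (a) is not formally comparable with the one in \cite{am}. It follows from $\NP\not\subseteq\BPP$, and if $\P=\BPP$, then it is necessary as well as sufficient. The proof adapts the self-reducibility arguments of Impagliazzo and Wigderson \cite{iw} and of Trevisan and Vadhan \cite{tv}. Such arguments have been applied to learning algorithms in \cite{kko}, and learning is connected to provable upper bounds in \cite{ckko}.

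\bigskip\noindent\textbf{What is not proved.}
The sentence $\Key$ has the prefix $\forall\exists\forall$ in front of a bounded formula. We do not separate $\U^1_2$ from $\S^1_2$ by a \emph{bounded} formula, and we do not prove unconditionally that $\S^1_2$ is consistent with $\q{\PSPACE\not\subseteq\Ppoly}$. Any argument that tolerates $\True_0$, as ours do, would have to prove $\P\neq\NP$ for the former (Proposition~\ref{prop:prefix}) and $\P\neq\PSPACE$ for the latter (Theorem~\ref{thm:cons}~(a)).

\bigskip\noindent\textbf{Outline.}
Section~\ref{sec:prelim} states the results we use. Section~\ref{sec:noncons} proves Theorem~\ref{thm:main} and Section~\ref{sec:cons} proves Theorem~\ref{thm:cons}; the two are independent. Section~\ref{sec:concl} discusses how they relate.

\section{Preliminaries}\label{sec:prelim}

We use the definitions of \cite[Section~2]{am} and refer to \cite{krabuch} for background.

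\subsection{Bounded arithmetic}

All theories include the symbols of $\PV$ for polynomial-time functions. Two-sorted theories also include the symbols of $\PV(\alpha)$ for polynomial-time functions with oracles. Set quantifiers are written $\exists_2X$. The $\Sigma^{1,b}_0$-formulas are the bounded formulas without set quantifiers and set equalities. The $\Sigma^{1,b}_1$-formulas are built from formulas $\exists_2X\,\varphi$ with $\varphi\in\Sigma^{1,b}_0$ by $\wedge$, $\vee$ and bounded number quantifiers.

The theory $\U^1_2$ is true in the standard model, contains $\T^1_2$ and $\S^1_2(\alpha)$, and has length induction for $\Sigma^{1,b}_1$-formulas. The theory $\S^1_2(\alpha)$ has bounded comprehension for quantifier-free $\PV(\alpha)$-formulas. The scheme $\dWPHP$ states, for every $f\in\PV$,
$$\forall p\ \forall a{>}1\ \exists v{<}a^2\ \forall u{<}a\ \ f(p,u)\neq v.$$

We write $|x|$ for the binary length of $x$, and $\bit(x,i)$ for its $i$-th bit. The value of the circuit $C$ on input $x$ is $C(x)\in\{0,1\}$, and it is $0$ for $x\ge 2^{|C|}$. The formula $\varphi(C(\cdot))$ results from $\varphi(X)$ by replacing atoms $t\in X$ by $C(t)=1$.

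Cantor's pairing $\langle x,y\rangle$ has projections $\pi_1,\pi_2\in\PV$. It satisfies $\langle x,y\rangle\geq\max\{x,y\}$ and $|\langle x,y\rangle|=O(|x|+|y|+1)$. We read every number $a$ as a list, with entries
$$(a)_i:=\pi_1(\pi_2^{\,i}(a))\qquad\text{for } i<|a|.$$
This is a $\PV$-function of $a$ and $i$.

We call a theory \emph{bounded} if its axioms are universal closures of bounded formulas. Parikh's theorem \cite{parikh,buss} states that if a bounded theory containing $\S^1_2$ proves $\forall x\exists z\,\varphi$ with $\varphi$ bounded, then it proves $\forall x\exists z{\le}t(x)\,\varphi$ for some term $t$. The theorem also holds for $\U^1_2$ \cite{buss}.

\medskip\noindent\textbf{Witnessing.}
A \emph{witness query} asks whether some $v\le t(u)$ satisfies a given quantifier-free $\PV$-formula $\chi(u,v)$. A correct answer is such a $v$, or ``no'' if there is none. The class $\PLS$ consists of the polynomial local search problems. We write $\BPP^\PLS$ for bounded-error polynomial time with an oracle that returns arbitrary solutions of a fixed $\PLS$ problem.

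\begin{theorem}\label{thm:wit}\
\begin{enumerate}\itemsep=0pt
\item[(a)] Assume $\S^1_2+\True_1\vdash\forall x\exists z\,\rho(x,z)$ with $\rho\in\Pi^b_1$. Then some polynomial-time machine asks $O(\log|x|)$ witness queries on input $x$ and, for all correct answers, outputs $z$ with $\rho(x,z)$.
\item[(b)] Assume $\S^1_2+\dWPHP+\True_0\vdash\forall x\exists z\,\rho(x,z)$ with $\rho$ quantifier-free. Then some probabilistic polynomial-time machine finds such a $z$ with probability at least $9/10$.
\item[(c)] Assume $\T^1_2+\True_0\vdash\forall x\exists z\,\rho(x,z)$ with $\rho$ quantifier-free. Then such a $z$ can be computed in polynomial time from any solution of a suitable $\PLS$ problem on input $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Without the added true sentences, (a) is due to Kraj\'i\v{c}ek \cite{kra93}, (b) to Wilkie (see \cite[Section~7.3]{krabuch} and \cite{jerabek}), and (c) to Buss and Kraj\'i\v{c}ek \cite{bk}.

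For (a), the proof uses finitely many members of $\True_1$. They follow in $\S^1_2$ from one true sentence $\forall u\,\exists v{\le}s(u)\,\chi(u,v)$ with $\chi$ quantifier-free. Hence $\S^1_2$ proves
$$\forall x\ \exists u,z\ \big(\forall v{\le}s(u)\,\neg\chi(u,v)\ \vee\ \rho(x,z)\big).$$
Bound $u$ and $z$ by Parikh's theorem and apply the cited result. The first disjunct is false, so the output satisfies the second. For (b) and (c) argue in the same way with a true sentence $\forall u\,\chi(u)$.
\end{proof}

\noindent\textbf{Circuit upper bounds.}
The sentence $\mu^c_M$ of \cite{am} says that for every length $n>1$ there is $C<2^{n^c}$ such that, for all $x<2^n$, the set $\{v\mid C(x,v)=1\}$ is a halting computation of $M$ on $x$. The part after the quantifier on $C$ is $\Pi^b_1$. We need the following consequence of \cite{am}.

\begin{theorem}[Atserias, M\"uller]\label{thm:am}
Let $M\in\{M_1,M_2\}$ and $c\in\N$. Let $\varphi(X,y)$ be a $\Sigma^{1,b}_0$-formula with no other free variables. If $\U^1_2\vdash\exists_2X\,\varphi(X,y)$, then $\S^1_2+\mu^c_M\vdash\exists C\,\varphi(C(\cdot),y)$.
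\end{theorem}

\begin{proof}
Expand a model of $\S^1_2+\mu^c_M$ by the sets defined by its circuits. The expansion satisfies $\S^1_2(\alpha)$ by \cite[Lemma~2.5]{am}. Hence it satisfies $\forall y\,\exists_2X\,\varphi(X,y)$ by \cite[Corollary~5.3]{am}.
\end{proof}

\subsection{Succinct formulas}

A \emph{succinct CNF} $q$ consists of a circuit and a number $\ell(q)\geq1$ written in binary. It describes a 3-CNF whose variables and clauses are indexed by the numbers below $\ell(q)$. By evaluating the circuit, $\PV$-functions $\mathit{var}(q,j,r)<\ell(q)$ and $\mathit{sign}(q,j,r)<2$ return the index and the sign of the $r$-th literal of the $j$-th clause. Ill-formed codes get default values, so every number is a succinct CNF. Define
\begin{align*}
\Sat(q,X)&:=\forall j{<}\ell(q)\ \textstyle\bigvee_{r<3}\big(\mathit{var}(q,j,r)\in X\leftrightarrow \mathit{sign}(q,j,r)=1\big),\\
\sat(q,y)&:=\exists w{\le}2y\ \forall j{<}|y|\ \Big(j<\ell(q)\to\textstyle\bigvee_{r<3}\bit(w,\mathit{var}(q,j,r))=\mathit{sign}(q,j,r)\Big).
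\end{align*}
The first formula is $\Sigma^{1,b}_0$. The second is $\Sigma^b_1$, and it expresses satisfiability when $\ell(q)\le|y|$.

\begin{lemma}\label{lem:link}
$\S^1_2(\alpha)\vdash\ \ell(q)\le|y|\to\big(\sat(q,y)\leftrightarrow\exists_2X\,\Sat(q,X)\big)$.
\end{lemma}

\begin{proof}
Given $w$, the set $X:=\{v<\ell(q)\mid\bit(w,v)=1\}$ exists by comprehension. Given $X$, a $\PV(\alpha)$-function queries $X$ on all $v<|y|$ and returns the number $w<2^{|y|}\le 2y$ with these bits.
\end{proof}

In the standard model, let $S(q)$ be $1$ if $q$ is satisfiable and $0$ otherwise. In the following form of the Cook--Levin theorem, it is important that the exponent $3$ does not depend on $A$.

\begin{lemma}\label{lem:cook}
For every $A\in\NP$ there are $j\in\N$ and a map $x\mapsto q_x$ such that for all sufficiently long $x$: $q_x$ is computed in at most $|x|^3$ steps, $\ell(q_x)\le|x|^j$, and $x\in A$ if and only if $S(q_x)=1$.
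\end{lemma}

\begin{proof}
Let $n:=|x|$ and take the tableau 3-CNF of a one-tape nondeterministic machine for $A$. Its variables and clauses are indexed by tuples (time, cell, type) of $O(\log n)$ bits. Let unused indices repeat a fixed clause. A circuit of size $(\log n)^{O(1)}$ computes a clause from its index and one bit of $x$. A multiplexer of size $O(n\log n)$, with $x$ hardwired, supplies this bit. The whole circuit can be written in time $n(\log n)^{O(1)}$, which is below $n^3$ for large $n$.
\end{proof}

\section{Non-conservativity}\label{sec:noncons}

We first prove the separating sentence in $\U^1_2$. We then treat the cases $\P^\NP\neq\Theta^\P_2$ and $\P^\NP=\Theta^\P_2$ in turn.

\subsection{The separating sentence}

\begin{definition}
\begin{align*}
\Max&:=\forall C\ \exists z{<}2^{|C|}\ \Big((z=0\vee C(z)=1)\wedge\forall z'{<}2^{|C|}\,\big(C(z')=1\to z'\le z\big)\Big),\\
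\Key&:=\forall a\ \exists t{<}2^{|a|}\ \forall y\ \forall i{<}|a|\ \Big(\ell((a)_i)\le|y|\to\big(\bit(t,i)=1\leftrightarrow\sat((a)_i,y)\big)\Big).
\end{align*}
\end{definition}

Both are number-sort sentences. Note that the quantifier on $y$ is unbounded and comes after the one on $t$.

\begin{lemma}\label{lem:provable}
$\U^1_2\vdash\Max\wedge\Key$.
\end{lemma}

\begin{proof}
The sentence $\Max$ is an instance of $\Sigma^b_1$-maximization, so it is provable in $\T^1_2$. For $\Key$, argue in $\U^1_2$ and let $a$ be given. Let $\mathit{ones}(t)$ be the $\PV$-function that counts the ones in $t$, and consider the $\Sigma^{1,b}_1$-formula
$$
\psi(k):=\exists t{<}2^{|a|}\ \Big(\mathit{ones}(t)\ge k\ \wedge\ \forall i{<}|a|\ \big(\bit(t,i)=0\vee\exists_2X\,\Sat((a)_i,X)\big)\Big).
$$
We have $\psi(0)$ and $\neg\psi(|a|+1)$. Length induction gives $k$ with $\psi(k)$ and $\neg\psi(k+1)$. Let $t$ witness $\psi(k)$. If some $i<|a|$ had $\bit(t,i)=0$ and $\exists_2X\,\Sat((a)_i,X)$, then $t+2^i$ would witness $\psi(k+1)$. Hence, for all $i<|a|$,
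$$\bit(t,i)=1\ \leftrightarrow\ \exists_2X\,\Sat((a)_i,X).$$
By Lemma~\ref{lem:link}, this $t$ is as required by $\Key$.
\end{proof}

\subsection{Unprovability of maximization}

We use the following standard description of $\Theta^\P_2$ (cf.\ \cite{wagner}) as its definition. A language $A$ is in $\Theta^\P_2$ if there are $k\in\N$ and a relation $R\in\NP$ such that, for every $x$, the set
$$\{i<(|x|+2)^k\mid R(x,i)\}$$
is nonempty, and $x\in A$ if and only if its maximum is odd. This class is contained in $\P^\NP$ and closed under polynomial-time many-one reductions.

The next lemma is Kraj\'i\v{c}ek's \cite{kra93}, with $\True_1$ added. We include the short argument.

\begin{lemma}\label{lem:max}
If $\S^1_2+\True_1\vdash\Max$, then $\P^\NP=\Theta^\P_2$.
\end{lemma}

\begin{proof}
Let $z(C)$ be the unique number that $\Max$ provides for $C$. Deciding whether $z(C)$ is odd is complete for $\P^\NP$ under many-one reductions \cite{krentel}. We show that this problem is in $\Theta^\P_2$.

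Theorem~\ref{thm:wit}~(a) gives a machine $W$ that outputs $z(C)$ whenever its witness queries are answered correctly. By clocking and padding, we can assume that on all answers, correct or not, $W$ runs in polynomial time and asks exactly $m=O(\log|C|)$ queries.

For $\beta\in\{0,1\}^m$ and a bit $e$, let $R(C,\beta e)$ state that $W$ has a run on $C$ with the following properties. The $i$-th query is answered by a correct witness if $\beta_i=1$ and by ``no'' if $\beta_i=0$, and the output has parity $e$. The answers ``no'' are not checked, so $R\in\NP$. A run with correct answers shows that some $\beta e$ satisfies $R$.

Take the largest such $\beta e$, read as a binary number with $\beta_1$ most significant, and take a run for it. Suppose some ``no'' in this run is wrong. Answer the first such query by a witness instead, and continue with correct answers. This gives a larger $\beta$, a contradiction. So all answers are correct, and $e$ is the parity of $z(C)$.
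\end{proof}

\subsection{Unprovability of keys}

Let $\FP^\NP$ be the class of functions computable in polynomial time with an $\NP$-oracle. The first lemma defeats one algorithm. It has to do so for every value of a parameter $b$, which will later hold the rest of the list.

\begin{lemma}\label{lem:diag}
Assume $\P^\NP=\Theta^\P_2$, and let $F(b,q)$ be a $\{0,1\}$-valued function in $\FP^\NP$. There are $G\in\FP^\NP$ and $j\in\N$ such that for all sufficiently long $b$:
$$\ell(G(b))\le|b|^j\quad\text{and}\quad F(b,G(b))\neq S(G(b)).$$
\end{lemma}

\begin{proof}
Choose $e\ge1$ such that $F$ is computable in time $(|b|+|q|+2)^e$ with a SAT oracle. Fix a standard coding of multitape machines with a SAT oracle, and let
$$D:=\big\{\langle b,m\rangle\ \big|\ \text{machine $m$ does not accept $(b,m)$ within $|b|^{3e+1}$ steps}\big\}.$$
Then $D\in\P^\NP$. By assumption $D\in\Theta^\P_2$, say via $k$ and $R$. The language
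$$A:=\big\{\langle\langle b,m\rangle,i\rangle\ \big|\ R(\langle b,m\rangle,i')\text{ for some $i'$ with }i\le i'<(|\langle b,m\rangle|+2)^k\big\}$$
is in $\NP$. Moreover, $\langle b,m\rangle\in D$ if and only if the largest $i$ with $\langle\langle b,m\rangle,i\rangle\in A$ is odd. Choose $j'$ and $x\mapsto q_x$ for $A$ by Lemma~\ref{lem:cook}.

Let $m_0$ be the code of the following machine. On input $(b,m)$, it looks for this largest $i$ by binary search. Whenever the search asks whether $x\in A$, it uses $F(b,q_x)$ as the answer. It accepts if the result of the search is odd.

Consider the run of $m_0$ on $(b,m_0)$ for large $n:=|b|$. The search asks $O(\log n)$ questions. Each concerns an $x$ with $n\le|x|=O(n)$. Computing $x$ and $q_x$ takes $O(n^3)$ steps, and computing $F(b,q_x)$ takes $O(n^{3e})$ steps. So the run halts within $n^{3e+1}$ steps. By the definition of $D$, it accepts if and only if $\langle b,m_0\rangle\notin D$. If all answers were right, it would accept if and only if $\langle b,m_0\rangle\in D$. Hence $F(b,q_x)\neq S(q_x)$ for one of the $x$ in the search.

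The function $G$ simulates this run and decides each question ``$x\in A$?'' with its own oracle. It outputs $q_x$ for the first $x$ on which $F$ is wrong, and $0$ if there is none. Then $G\in\FP^\NP$, and $\ell(G(b))\le|x|^{j'}\le n^{j'+1}$ for large $n$.
\end{proof}

Now enumerate the unary functions in $\FP^\NP$ as $f_0,f_1,\ldots$ We want the $i$-th entry of a list $a$ to defeat $f_i$. The difficulty is that $f_i$ sees the whole list. We therefore choose each entry as a function of all later entries.

\begin{lemma}\label{lem:list}
Assume $\P^\NP=\Theta^\P_2$. There are $j_0,j_1,\ldots\in\N$ such that, for every $s\in\N$, some $a\in\N$ satisfies the following for all $i<s$:
\begin{equation}\tag{$*_i$}
i<|a|,\qquad \ell((a)_i)\le|a|^{j_i},\qquad \bit(f_i(a),i)\neq S((a)_i).
\end{equation}
\end{lemma}

\begin{proof}
By recursion on $s$, we define $j_0,\ldots,j_{s-1}$ and a function $E_s\in\FP^\NP$. For all sufficiently long $b$, the number $a:=E_s(b)$ will satisfy $(*_i)$ for all $i<s$ and have the form
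$$a=\langle q_0,\langle q_1,\ldots\langle q_{s-1},b\rangle\ldots\rangle\rangle.$$

Let $E_0(b):=b$. Given $E_s$, apply Lemma~\ref{lem:diag} to
$$F(b,q):=\bit\big(f_s(E_s(\langle q,b\rangle)),s\big),$$
and obtain $G$ and $j$. Set $j_s:=j$ and $E_{s+1}(b):=E_s(\langle G(b),b\rangle)$.

Let $b$ be sufficiently long and $a:=E_{s+1}(b)$. The number $\langle G(b),b\rangle$ is at least as long as $b$. So $a$ satisfies $(*_i)$ for $i<s$, and it has the stated form with $q_s=G(b)$. We have $s<|b|\le|a|$ and $(a)_s=G(b)$. Finally,
$$\ell(G(b))\le|b|^{j_s}\le|a|^{j_s}\quad\text{and}\quad \bit(f_s(a),s)=F(b,G(b))\neq S(G(b)).$$
This is $(*_s)$.
\end{proof}

The exponent $j_i$ depends only on $f_0,\ldots,f_i$ and not on $s$. This allows us to apply compactness.

\begin{theorem}\label{thm:model}
If $\P^\NP=\Theta^\P_2$, then $\T^1_2+\True_1+\neg\Key$ has a model.
\end{theorem}

\begin{proof}
Expand the standard model by symbols for $S$ and for all functions in $\FP^\NP$. By Lemma~\ref{lem:list} and compactness, this structure has an elementary extension $N$ with an element $a$ that satisfies $(*_i)$ for every $i\in\N$. Let
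$$K:=\{f_i(a)\mid i\in\N\}.$$
Since $\FP^\NP$ is closed under composition, $K$ is closed under all its functions, of any arity. In particular, $K$ is a $\PV$-substructure of $N$, and it contains $a$ and the standard numbers.

\medskip
\noindent\emph{Claim:} Every $\Sigma^b_1$-formula with parameters from $K$ has the same truth value in $K$ and in $N$.

\medskip
Use induction on the formula, in negation normal form. Only the quantifiers need an argument. Let $\varphi(\bar x,z)$ be $\Sigma^b_1$ and let $t(\bar x)$ be a term. The least $z\le t(\bar x)$ with $\varphi(\bar x,z)$ is computable in $\FP^\NP$, by binary search. So is the least $z\le|t(\bar x)|$ with $\neg\varphi(\bar x,z)$, by trying all values. Hence, if $N$ has a witness to a bounded existential quantifier or a counterexample to a sharply bounded universal one, then it has one in $K$. This proves the claim.

By the claim, $K\models\True_1$. This covers the universal axioms of $\T^1_2$. For $\Sigma^b_1$-induction, suppose $K\models\varphi(\bar p,0)\wedge\neg\varphi(\bar p,c)$. Binary search is an $\FP^\NP$-function of $\bar p$ and $c$. It returns $z<c$ such that $\varphi(\bar p,z)\wedge\neg\varphi(\bar p,z+1)$ holds in $N$. Then $z\in K$, and the same holds in $K$. Thus $K\models\T^1_2$.

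Finally, let $t\in K$, say $t=f_i(a)$. The number $y:=2^{|a|^{j_i}}$ is in $K$, because $j_i$ is standard. By $(*_i)$, we have $i<|a|$ and $\ell((a)_i)\le|y|$, and
$$\bit(t,i)=1\leftrightarrow\sat((a)_i,y)$$
fails in $N$. By the claim, it fails in $K$. So no $t\in K$ witnesses $\Key$ for $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:provable}, $\U^1_2$ proves $\Max\wedge\Key$. If $\P^\NP\neq\Theta^\P_2$, then $\S^1_2+\True_1$ does not prove $\Max$, by Lemma~\ref{lem:max}. Otherwise it does not prove $\Key$, by Theorem~\ref{thm:model}.
\end{proof}

The quantifier prefix in the second part of Theorem~\ref{thm:main} cannot be shortened without proving $\P\neq\NP$.

\begin{proposition}\label{prop:prefix}
Assume $\P=\NP$. Then $\S^1_2+\True_0$ proves every number-sort theorem of $\U^1_2$ that has the form $\forall\bar x\exists\bar y\,\theta$ or $\exists\bar x\forall\bar y\,\theta$ with $\theta$ bounded.
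\end{proposition}

\begin{proof}
If $\P=\NP$, then every formula $\exists z{\le}t\,\chi$ with $\chi$ quantifier-free has a Skolem function in $\PV$, and its correctness is a sentence in $\True_0$. So in $\S^1_2+\True_0$ every bounded formula is equivalent to a quantifier-free one. Hence this theory proves the universal closure of every bounded formula that holds throughout $\N$. Theorems of $\U^1_2$ are true. For $\exists\bar x\forall\bar y\,\theta$, substitute standard witnesses for $\bar x$. For $\forall\bar x\exists\bar y\,\theta$, bound $\bar y$ by Parikh's theorem.
\end{proof}

\section{Consistency}\label{sec:cons}

The idea behind Theorem~\ref{thm:cons} is to replace the universal quantifier in the upper bound by a single random test. What remains is an $\NP$ search problem, to which Theorem~\ref{thm:wit} applies.

\subsection{Self-reducibility}

Let $I_m:=\{x\mid |x|=m\}$. We use the following result \cite[Theorem~4.3]{tv}, identifying a string $w$ with the number whose binary expansion is $1w$.

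\begin{theorem}[Trevisan, Vadhan]\label{thm:tv}
There is a $\PSPACE$-complete function $f:\N\to\{0,1\}$ with the following properties.
\begin{enumerate}\itemsep=0pt
\item[(a)] Some polynomial-time oracle machine $Q$ satisfies $f(x)=Q^f(x)$ for all $x$, and on input $x$ it only asks queries $u$ with $|u|<|x|$.
\item[(b)] There are $e\in\N$ and a probabilistic polynomial-time oracle machine $\Corr$ such that the following holds for all $m$. If $g:I_m\to\{0,1\}$ differs from $f$ on at most a fraction $\delta_m:=(m+2)^{-e}$ of $I_m$, then for every $x\in I_m$ we have $\Corr^g(x)=f(x)$ with probability at least $2/3$.
\end{enumerate}
\end{theorem}

We make $Q$ answer ``no'' by itself to any query $u$ with $|u|\ge|x|$. Then $\S^1_2(\alpha)$ proves that $Q^X(x)$ depends only on $\{u\in X\mid|u|<|x|\}$. Call $x$ an \emph{error} of the circuit $C$ if $C(x)\neq Q^C(x)$. This is expressed by a quantifier-free $\PV$-formula $\Err(C,x)$.

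\begin{lemma}\label{lem:table}
Let $M\in\{M_1,M_2\}$ and $c\in\N$. Then $\S^1_2+\mu^c_M\vdash\forall y\,\exists C\,\forall x{\le}y\ \neg\Err(C,x)$.
\end{lemma}

\begin{proof}
Argue in $\U^1_2$ and let $y$ be given. We show
$$\exists_2X\ \forall x{\le}y\ \big(|x|\le m\to(x\in X\leftrightarrow Q^X(x)=1)\big)$$
by $\Sigma^{1,b}_1$-length induction on $m\le|y|$. For $m=0$ take $X:=\{x\le y\mid Q^\emptyset(x)=1\}$. Given $X$ for $m$, let $X':=\{x\le y\mid Q^X(x)=1\}$. The sets $X$ and $X'$ agree on all $u\le y$ with $|u|\le m$. So $Q^{X'}(x)=Q^X(x)$ for all $x\le y$ with $|x|\le m+1$, and $X'$ works for $m+1$.

For $m=|y|$ we get $\exists_2X\,\forall x{\le}y\,(x\in X\leftrightarrow Q^X(x)=1)$. Now apply Theorem~\ref{thm:am}.
\end{proof}

\subsection{Finding errors}

The argument in this subsection takes place in the standard model and is not formalized. Call $C$ \emph{bad at $m$} if it differs from $f$ on more than a fraction $\delta_m$ of $I_m$.

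\begin{lemma}\label{lem:find}
There is a probabilistic polynomial-time algorithm that, on input $(C,1^n,1^k)$, outputs some $x<2^n$. If $C$ is bad at some $m\le n$, then $x$ is an error of $C$ with probability at least $1-2^{-k}$.
\end{lemma}

\begin{proof}
The algorithm uses a subroutine $\tilde f(x)$. It runs $Q$ on $x$ and answers each query $u$ by the majority of polynomially many runs of $\Corr^C(u)$.

For $m=0,1,\ldots,n$ in turn, the algorithm draws $(k+1)/\delta_m$ random points of $I_m$. It stops at the first point $x$ with $\tilde f(x)\neq C(x)$. Then, as long as $x$ is not an error of $C$, it replaces $x$ by the first query $u$ in the run of $Q^C(x)$ that has $\tilde f(u)\neq C(u)$. It outputs the final $x$, or $0$ if one of these searches fails. Since $|x|$ decreases in each replacement, the algorithm runs in polynomial time.

Let $m_0$ be least such that $C$ is bad at $m_0$. For $|x|\le m_0$, the subroutine $\tilde f(x)$ calls $\Corr^C$ only on lengths at which $C$ is not bad. So, with enough repetitions, all calls of $\tilde f$ on such $x$ return $f(x)$, except with probability $2^{-k-1}$. The sample for $m_0$ contains a point where $C$ and $f$ differ, except with probability $(1-\delta_{m_0})^{(k+1)/\delta_{m_0}}\le2^{-k-1}$.

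Assume neither exception occurs. Then the sampling stops at some $x$ with $|x|\le m_0$ and $C(x)\neq f(x)$. If such an $x$ is not an error, then
$$Q^C(x)=C(x)\neq f(x)=Q^f(x).$$
So some query $u$ of $Q^C(x)$ has $C(u)\neq f(u)$, and the algorithm moves to such a $u$. Hence no search fails, and the output is an error.
\end{proof}

\subsection{From upper bounds to algorithms}

The following applies to every level of Buss' hierarchy.

\begin{theorem}\label{thm:search}
Let $\T$ be a true bounded theory that contains $\S^1_2$ and proves $\mu^c_{M_1}$ or $\mu^c_{M_2}$ for some $c\in\N$. There is a quantifier-free $\PV$-formula $\rho$ with $\T\vdash\forall w\,\exists C\,\rho(w,C)$ and the following property. Every problem in $\PSPACE$ is decided by a probabilistic polynomial-time algorithm with error at most $1/10$ that asks once for some $C$ with $\rho(w,C)$, no matter which such $C$ it receives.
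\end{theorem}

\begin{proof}
By Lemma~\ref{lem:table} and Parikh's theorem there is $d\in\N$ such that, for $s(y):=(|y|+2)^d$,
$$\T\vdash\forall y\ \exists C{<}2^{s(y)}\ \forall x{\le}y\ \neg\Err(C,x).$$
Let the $\PV$-function $\mathit{find}(C,y,r)$ run the algorithm of Lemma~\ref{lem:find} on $(C,1^{|y|},1^{s(y)+5})$, with the bits of $r$ as its random choices. Define
$$\rho(\langle y,r\rangle,C):=C<2^{s(y)}\ \wedge\ \neg\Err\big(C,\min\{y,\mathit{find}(C,y,r)\}\big).$$
Instantiating $x$ shows that $\T\vdash\forall w\,\exists C\,\rho(w,C)$.

It suffices to compute $f$. On input $x_0$, let $n:=|x_0|$ and $y:=2^n-1$. Choose a random string $r$ of polynomial length, long enough for all $C<2^{s(y)}$. By a union bound, with probability at least $1-2^{-5}$, the value $\mathit{find}(C,y,r)$ is an error of $C$ for \emph{every} $C<2^{s(y)}$ that is bad at some $m\le n$. For such an $r$, no $C$ with $\rho(\langle y,r\rangle,C)$ is bad at $n$. Ask for such a $C$, and output the majority of a large constant number of runs of $\Corr^C(x_0)$.
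\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
The theories $\S^1_2+\dWPHP+\True_0$ and $\T^1_2+\True_0$ are true and bounded. Suppose one of them is inconsistent with one of the two lower bounds. Since $\mu^c_M$ implies $\mu^{c+1}_M$, by compactness the theory proves $\mu^c_M$ for some $c$ and the corresponding $M$.

Apply Theorem~\ref{thm:search}, and solve the search problem by Theorem~\ref{thm:wit}~(b) or (c). This gives $\PSPACE\subseteq\BPP$ for the first theory and $\PSPACE\subseteq\BPP^\PLS$ for the second. If $M=M_1$, then $\mu^c_{M_1}$ is true, so $\EXP\subseteq\Ppoly$, and $\EXP=\PSPACE$ by Meyer's theorem \cite{kl}. All consistency claims follow.

For the remaining claim in (a), assume $\P=\PSPACE$. The bits of the computation of $M_2$ on $x$ are computable in polynomial space, hence in polynomial time. So some $\PV$-function maps every $y$ with $n:=|y|>1$ to a circuit as required by $\mu^c_{M_2}$ for $n$, where $c$ is a suitable constant. The correctness of this function is a true $\forall\Pi^b_1$-sentence, and follows from $\True_0$. Thus $\S^1_2+\True_0\vdash\mu^c_{M_2}$.
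\end{proof}

\section{Conclusion}\label{sec:concl}

By \cite[Theorem~1.3]{am}, $\S^1_2$ is consistent with $\q{\PSPACE\not\subseteq\Ppoly}$ if it fails to prove some number-sort consequence of $\forall\Sigma^{1,b}_1(\U^1_2)$. This is the theory of the universal closures of the $\Sigma^{1,b}_1$-theorems of $\U^1_2$. That criterion allows unbounded quantifiers, so one might hope to apply it to Theorem~\ref{thm:main}. The fragment does prove $\Max$. However, proving $\Key$ in it would separate $\P$ from $\PSPACE$.

\begin{proposition}
If $\P=\PSPACE$, then $\forall\Sigma^{1,b}_1(\U^1_2)$ does not prove $\Key$.
\end{proposition}

\begin{proof}
The assumption implies $\P^\NP=\Theta^\P_2$, so Theorem~\ref{thm:model} gives a model $K$ of $\S^1_2+\True_0+\neg\Key$. By the last paragraph of the proof of Theorem~\ref{thm:cons}, $K\models\mu^c_{M_2}$ for some $c$. By \cite[Theorem~5.8~(b)]{am}, such a model satisfies all number-sort consequences of $\forall\Sigma^{1,b}_1(\U^1_2)$.
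\end{proof}

So the separation rests on the induction axioms of $\U^1_2$, and holds even if polynomial space is no more powerful than polynomial time. The case distinction in its proof uses a collapse that has no known analogue one level up. This suggests the next step.

\begin{question}
Does $\T^1_2$ prove $\Key$?
\end{question}

A negative answer would show that neither $\U^1_2$ nor $\V^1_2$ is conservative over $\T^1_2$, as conjectured for $\V^1_2$ in \cite{abm}. By Theorem~\ref{thm:model}, a positive answer would imply $\P^\NP\neq\Theta^\P_2$, and hence $\P\neq\NP$.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{akp} Z.~Adamowicz, L.~A.~Ko{\l}odziejczyk and J.~Paris. Truth definitions without exponentiation and the $\Sigma_1$ collection scheme. \emph{J. Symbolic Logic} 77, 2012.

\bibitem{abm} A.~Atserias, S.~Buss and M.~M\"uller. On the consistency of circuit lower bounds for non-deterministic time. \emph{STOC} 2023. arXiv:2303.01016.

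\bibitem{am} A.~Atserias and M.~M\"uller. From G\"odel incompleteness to the consistency of circuit lower bounds. arXiv preprint, April 2026.

\bibitem{buss} S.~R.~Buss. \emph{Bounded Arithmetic}. Bibliopolis, 1986.

\bibitem{bk} S.~R.~Buss and J.~Kraj\'i\v{c}ek. An application of Boolean complexity to separation problems in bounded arithmetic. \emph{Proc. London Math. Soc.} 69, 1994.

\bibitem{bko} J.~Byd\v{z}ovsk\'y, J.~Kraj\'i\v{c}ek and I.~C.~Oliveira. Consistency of circuit lower bounds with bounded theories. \emph{Logical Methods in Computer Science} 16, 2020.

\bibitem{ckko} M.~Carmosino, V.~Kabanets, A.~Kolokolova and I.~C.~Oliveira. LEARN-uniform circuit lower bounds and provability in bounded arithmetic. \emph{FOCS} 2021.

\bibitem{cokra} S.~A.~Cook and J.~Kraj\'i\v{c}ek. Consequences of the provability of $\NP\subseteq\Ppoly$. \emph{J. Symbolic Logic} 72, 2007.

\bibitem{iw} R.~Impagliazzo and A.~Wigderson. Randomness vs time: derandomization under a uniform assumption. \emph{J. Comput. System Sci.} 63, 2001.

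\bibitem{jerabek} E.~Je\v{r}\'abek. Dual weak pigeonhole principle, Boolean complexity, and derandomization. \emph{Ann. Pure Appl. Logic} 129, 2004.

\bibitem{jt} O.~Je\v{z}il and D.~Tsintsilidas. Parallelism and adaptivity in Student-Teacher witnessing. arXiv:2602.19934, 2026.

\bibitem{kl} R.~M.~Karp and R.~J.~Lipton. Some connections between nonuniform and uniform complexity classes. \emph{STOC} 1980.

\bibitem{kko} A.~Klivans, P.~Kothari and I.~C.~Oliveira. Constructing hard functions using learning algorithms. \emph{CCC} 2013.

\bibitem{kraexp} J.~Kraj\'i\v{c}ek. Exponentiation and second-order bounded arithmetic. \emph{Ann. Pure Appl. Logic} 48, 1990.

\bibitem{kra93} J.~Kraj\'i\v{c}ek. Fragments of bounded arithmetic and bounded query classes. \emph{Trans. Amer. Math. Soc.} 338, 1993.

\bibitem{krabuch} J.~Kraj\'i\v{c}ek. \emph{Bounded Arithmetic, Propositional Logic, and Complexity Theory}. Cambridge University Press, 1995.

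\bibitem{kpt} J.~Kraj\'i\v{c}ek, P.~Pudl\'ak and G.~Takeuti. Bounded arithmetic and the polynomial hierarchy. \emph{Ann. Pure Appl. Logic} 52, 1991.

\bibitem{krentel} M.~W.~Krentel. The complexity of optimization problems. \emph{J. Comput. System Sci.} 36, 1988.

\bibitem{mocas} S.~E.~Mocas. Separating classes in the exponential-time hierarchy from classes in PH. \emph{Theoret. Comput. Sci.} 158, 1996.

\bibitem{mp} M.~M\"uller and J.~Pich. Feasibly constructive proofs of succinct weak circuit lower bounds. \emph{Ann. Pure Appl. Logic} 171, 2020.

\bibitem{parikh} R.~Parikh. Existence and feasibility in arithmetic. \emph{J. Symbolic Logic} 36, 1971.

\bibitem{takeuti} G.~Takeuti. Bounded arithmetic and truth definition. \emph{Ann. Pure Appl. Logic} 39, 1988.

\bibitem{thapen} N.~Thapen. On the consistency of stronger lower bounds for NEXP. \emph{Logical Methods in Computer Science} 21, 2025.

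\bibitem{tv} L.~Trevisan and S.~Vadhan. Pseudorandomness and average-case complexity via uniform reductions. \emph{Computational Complexity} 16, 2007.

\bibitem{wagner} K.~W.~Wagner. Bounded query classes. \emph{SIAM J. Comput.} 19, 1990.

\end{thebibliography}

\end{document}
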